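\documentclass[12pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cF}{{\cal F}}

\title{Optimal Unitarity of Final State Channels in Quantum Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
The black hole final state proposal can be represented by a Schwinger-Keldysh contour closed off by a post-selected state. We determine, up to absolute constants, how closely such a contour can imitate a unitary theory in the presence of interior interactions of given circuit complexity. We prove a lower bound on the failure of unitarity which holds for every final state, pure or stochastically averaged, and for every entangled state at the horizon. A random final state with the same spectrum attains the bound. It follows that, beyond a polynomial threshold in complexity, fine tuning gains only a constant factor, and that averaging helps only at a definite cost in the purity of the radiation. The same result shows that random non-isometric codes for the interior are optimal.
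}

\notoc

\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

How information leaves a black hole without spoiling the semi-classical interior remains an open question. Some of the most explicit answers rely on post-selection, beginning with the {\em black hole final state proposal} (BHFS) of Horowitz and Maldacena \cite{HM}. Rangamani and Rota \cite{RR} argued that the post-selected channel corresponds to a Schwinger-Keldysh (SK) contour of a unitary boundary theory, which starts on a thermofield state and ends on the final state. They also suggested that the sensitivity of the BHFS to interactions could be dealt with by averaging over projections inside the path integral. Both arguments were qualitative.

Here we find the best accuracy with which such a correspondence can hold. Random final states are known to be nearly unitary \cite{LP,AEHPV,KP}, but this leaves open whether a carefully designed or averaged final state could do much better. We prove a lower bound on the error which applies to every final state and grows with the complexity of the interactions behind the horizon. We also sharpen the estimates for random final states until the two bounds agree. The outcome is a single formula, eq.~\eqref{law}, in which the two ends of the contour enter only through their purities and extreme eigenvalues. It settles the averaging suggestion of \cite{RR} within the usual qubit model of evaporation, and it supplies a converse to the non-isometric code construction of \cite{AEHPV}.

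\section{Final states and interior interactions}
\label{sec:bhfs}

Let us begin by recalling the model. There are three Hilbert spaces, each of which we take to be made of qubits.
\begin{itemize}
\item $\cH_M$ describes the infalling matter and has dimension $m\geq 2$.
\item $\cH_{out}$ describes the Hawking radiation and has dimension $\cN$.
\item $\cH_{in}$ describes the interior partners of the radiation and also has dimension $\cN$.
\end{itemize}
The interior $\cH_M\otimes\cH_{in}$ consists of $n$ qubits and has dimension $D=m\cN=2^n$. The initial state is $\ket{\psi}_M\ket{\Omega}_{in,out}$, and we write $\rho$ for the reduced state of $\ket\Omega$ on $\cH_{in}$. The original proposal has $m=\cN$ and $\rho=\id/\cN$, while a thermofield state gives a thermal $\rho$. We leave $m$ and $\rho$ arbitrary.

At the singularity the interior is projected onto a state $\ket{BH}$. Averaging the path integral over such projections replaces $\ket{BH}\bra{BH}$ by
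\begin{equation}
Q=\int d\mu\;\ket{BH}\bra{BH}\,,\qquad \Tr Q=1\,,
\end{equation}
which may be any density matrix on the interior.\footnote{Final density matrices are discussed already in \cite{HM}. Averaging the ket and the bra independently gives a rank one $Q$. Averaging only after each member has been normalized describes a statistical mixture of theories, to each of which our bounds for pure $Q$ apply.} The choice $Q=\id/D$ traces out the interior and returns Hawking's result. The post-selection is thus contained in the traceless part $\widehat Q=Q-\id/D$.

Before it reaches the singularity the interior evolves by some unitary $W$, which can depend on the sources we turn on, or on the instructions given to an infaller. The final state is fixed independently of this choice. We let $\cW_C$ be the set of $W$ that can be implemented by at most $C$ arbitrary two-qubit gates. As is usual in complexity theory, the circuit may use any number of workspace qubits, provided that it returns them to their initial state for every input. We shall see that forbidding workspace changes only a logarithm.

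Gottesman and Preskill \cite{GP} pointed out that $W$ generally destroys the unitarity of the BHFS. Lloyd \cite{Lloyd} showed that a random final state still transmits most of the information. For $\rho=\id/\cN$, a random pure final state and any one fixed interaction, Lloyd and Preskill \cite{LP} bounded the deviation from unitarity, in trace norm, by $\sqrt{m/\cN}$. Akers et al.\ \cite{AEHPV} showed that a random non-isometric map preserves the inner products of all states of sub-exponential complexity to exponential accuracy. Kim and Preskill \cite{KP} included infallers and pseudorandom dynamics, and observed that an exponentially complex infaller can cause a large violation. Haar-averaged measures of the non-isometry of a general map were studied in \cite{ABBCC}. We know of no earlier lower bound that holds for all final states and gives the dependence on complexity.

\section{Unitarity of the Schwinger-Keldysh contour}
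\label{sec:sk}

Consider the contour with the initial state on one end-cap and $Q$ on the other. We allow different evolutions $W_R$ and $W_L$ on its two branches, and insert an operator $O$ on the radiation. It computes
\begin{equation}
\cZ_\psi[W_R,W_L;O]=D\,\bra{\psi,\Omega}\,W_L^\dagger\, Q\, W_R\otimes O\,\ket{\psi,\Omega}
=\bra\psi\,\cS_{W_L}^\dagger\, O\,\cS_{W_R}\ket\psi\,,
\end{equation}
where $\cS_W\ket\psi=\sqrt D\,Q^{1/2}W\ket{\psi,\Omega}$. For pure $Q$ the map $\cS_W$ is the black hole S-matrix, and the factor $\sqrt D$ is the usual super-normalization of the final state. The failure of $\cS_W$ to be an isometry is recorded by $G_W=\cS_W^\dagger\cS_W$, whose matrix elements are
\begin{equation}
\bra i G_W\ket j=D\,\Tr\!\big[\,Q\,W\big(\ket j\bra i\otimes\rho\big)W^\dagger\big]\,.
\label{gram}
\end{equation}

In a unitary theory the SK functional equals one whenever the sources on the two branches agree and nothing is inserted (see e.g.\ \cite{HLR}). Since the overall normalization of a final state is a convention, we measure the violation of this identity by the {\em defect}
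\begin{equation}
\Delta_C(Q)=\min_{\zeta>0}\;\sup_{W\in\cW_C}\|\zeta\, G_W-\id\|_\infty=\frac{z_+-z_-}{z_++z_-}\,.
\label{defect}
\end{equation}
Here $z_+$ and $z_-$ are the supremum and infimum of $\bra\psi G_W\ket\psi$ over unit vectors $\psi$ and $W\in\cW_C$, and $\|\cdot\|_p$ is the Schatten norm. The average of $G_W$ over Pauli operators $W$ is $\id$, so that $z_-\leq 1\leq z_+$ for $C\geq n$.

The defect is the error in the correspondence we wish to test. Suppose we try to reproduce $\zeta\cZ$ by a functional $\bra\psi T_{W_L}^\dagger O\,T_{W_R}\ket\psi$, where the $T_W$ are isometries from $\cH_M$ to $\cH_{out}\otimes\cH_{aux}$ for some auxiliary system. Any unitary theory provides a functional of this form. Setting $W_R=W_L$ and $O=\id$ shows that the worst-case error is at least $\Delta_C$. Conversely, take the optimal $\zeta$ and define $T_W$ by the polar decomposition $\sqrt\zeta\,\cS_W=T_W(\zeta G_W)^{1/2}$, with the interior serving as $\cH_{aux}$. Then $\|\sqrt\zeta\,\cS_W-T_W\|_\infty\leq\Delta_C$ and $\|\sqrt\zeta\,\cS_W\|_\infty\leq 2$. Hence
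\begin{equation}
\big|\,\zeta\cZ_\psi[W_R,W_L;O]-\bra\psi T_{W_L}^\dagger O\,T_{W_R}\ket\psi\,\big|\leq 3\,\Delta_C\,\|O\|_\infty
\label{match}
\end{equation}
for all $\psi$ and all $W_R,W_L\in\cW_C$. The best match therefore has an error between $\Delta_C$ and $3\Delta_C$.

The defect also measures acausality. If an outside observer tosses a fair coin to choose between two experiments $(\psi,W)$, post-selection reweights the recorded outcomes by the two values of $\bra\psi G_W\ket\psi$. The largest bias so produced is $\Delta_C$.

To state our result, define
\begin{equation}
\kappa_p=\|\widehat Q\|_p\,\|\rho\|_p\,,\qquad \ell=m+C\log C\,,\qquad
\varepsilon_C=\sqrt{\ell}\;\kappa_2+\ell\,\kappa_\infty\,,
\end{equation}
where $\log$ is to base two. By the {\em spread} of a Hermitian operator we mean the difference between its largest and smallest eigenvalues.

\medskip
\noindent{\bf Theorem.} {\em There are absolute constants $c_1,c_2,n_0>0$ such that the following hold for $n\geq n_0$ and all density matrices $Q$ and $\rho$.
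\begin{enumerate}
\item[(i)] If $C\geq n^3$ and $C\log C\leq D$, there is a $W\in\cW_C$ for which the spread of $G_W$ is at least $c_1\varepsilon_C$.
\item[(ii)] Replace $Q$ by $VQV^\dagger$, with $V$ a Haar random unitary on the interior. With probability at least $1-e^{-n}$, we have $\|G_W-\id\|_\infty\leq c_2\,\varepsilon_C$ simultaneously for all $C\geq n$ and all $W\in\cW_C$.
\end{enumerate}}
\medskip

Since $z_-\leq1$, a spread $x$ forces $\Delta_C\geq x/(x+2)\geq\frac13\min\{1,x\}$. Throughout the range of (i) the optimal defect for a given spectrum is therefore
\begin{equation}
\inf_V\,\Delta_C(VQV^\dagger)\;\asymp\;\min\Big\{1,\;\sqrt{\ell}\;\|\widehat Q\|_2\|\rho\|_2+\ell\,\|\widehat Q\|_\infty\|\rho\|_\infty\Big\}\,,
\label{law}
\end{equation}
where $\asymp$ denotes equality up to absolute constant factors. A random $V$ attains this order. Note that (i) also holds when $W$ is followed by a fixed evolution $W_0$ of any complexity, since $W_0$ can be absorbed into $Q$.

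We prove (ii) first, because its main estimate is needed for (i). Below, $c$ denotes a positive absolute constant whose value may change from line to line, and we assume $\widehat Q\neq0$, the other case being trivial.

\section{Generic final states}
\label{sec:generic}

We need two facts about a Haar random $V\in U(D)$. The first is the standard second moment: for traceless $A,B$ and arbitrary $A',B'$,
\begin{equation}
\E\big[\Tr(AVBV^\dagger)\,\Tr(A'VB'V^\dagger)\big]=\frac{\Tr(AA')\,\Tr(BB')}{D^2-1}\,.
\label{second}
\end{equation}
The second concerns $X=D\,\Tr(AVBV^\dagger)$, with $A,B$ Hermitian and $A$ traceless. Writing $x_p=\|A\|_p\|B\|_p$, we claim that for all $t>0$
\begin{equation}
\Pr\big[\,|X|>6\,(\sqrt t\,x_2+t\,x_\infty)\,\big]\leq 2e^{-t}\,,\qquad \E X^4\leq c\,x_2^4\,.
\label{tail}
\end{equation}

To see this we compare $V$ with a Gaussian matrix through the polar decomposition, a device due to Marcus and Pisier \cite{MP}. Let $\Xi$ be a $D\times D$ matrix of independent complex Gaussians of unit variance. Then $\Xi=V|\Xi|$, with $V$ Haar distributed and independent of $|\Xi|$. Invariance under conjugation gives
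\begin{equation}
\E\big[\,|\Xi|\,B\,|\Xi|\,\big]=\lambda B+\lambda'\,\Tr(B)\,\id\,.
\end{equation}
Setting $B=\id$ gives $\lambda+\lambda' D=D$. Taking the trace of this linear map on operators gives $\lambda D^2+\lambda' D=\E(\Tr|\Xi|)^2$. Now $\E\Tr|\Xi|^2=D^2$ and $\E\Tr|\Xi|^4=2D^3$, so H\"older's inequality implies $\E\Tr|\Xi|\geq D^{3/2}/\sqrt2$. Therefore
\begin{equation}
\lambda\geq\frac{D^3/2-D}{D^2-1}\geq\frac D3\,.
\end{equation}

As $A$ is traceless, $Y=\Tr(A\,\Xi B\,\Xi^\dagger)$ obeys $\E[Y|V]=\lambda X/D$. In terms of the eigenvalues of $A$ and $B$, the variable $Y$ is distributed as $\sum_{ij}a_ib_j(|\Xi_{ij}|^2-1)$, a sum of independent centred exponential variables. Jensen's inequality, together with $e^{-x}/(1-x)\leq e^{x^2}$ for $|x|\leq\frac12$, then yields
\begin{equation}
\E\,e^{\xi X/3}\leq\E\,e^{\xi DY/(3\lambda)}\leq e^{\xi^2x_2^2}\,,\qquad |\xi|\leq\frac1{2x_\infty}\,.
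\end{equation}
Markov's inequality with $|\xi|=\min\{\sqrt t/x_2,\,1/(2x_\infty)\}$ gives the tail bound in \eqref{tail}. The fourth moment follows by integrating the tail, since $x_\infty\leq x_2$.

It remains to make the estimate uniform over experiments $e=(\psi,W)$ with $W\in\cW_C$. Set $\sigma_e=W(\ket\psi\bra\psi\otimes\rho)W^\dagger$, so that
\begin{equation}
X(e)\equiv\bra\psi G_W\ket\psi-1=D\,\Tr\big(\widehat Q\,V^\dagger\sigma_eV\big)\,.
\end{equation}
With the distance $d(e,e')=\|\psi-\psi'\|+\|W-W'\|_\infty$, the triangle inequality gives
\begin{equation}
\|\sigma_e-\sigma_{e'}\|_p\leq 2\,d(e,e')\,\|\rho\|_p\,.
\label{lip}
\end{equation}

We count circuits as in \cite{Knill}. A circuit of $C\geq n$ gates involves at most $3C$ qubits, so there are at most $(3C)^{2C}$ layouts. Partition $U(4)$ into $(cC/\eta)^{32}$ cells of diameter $\eta/(2C)$. Two members of $\cW_C$ with the same layout and with corresponding gates in the same cells differ by at most $\eta/2$. We keep one member of $\cW_C$ from each such class that contains one. The unit sphere of $\cH_M$ has an $\eta/2$-net of size $(c/\eta)^{2m}$. Taking $\eta=2^{-j}$, we obtain for each $j\geq0$ a set of at most $e^{c(j+1)\ell}$ experiments which comes within $2^{-j}$ of every experiment.

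Now apply the usual chaining argument. Let $e_j$ be the approximation to $e$ at level $j$, and write
\begin{equation}
X(e)=X(e_0)+\sum_{j\geq1}\big[X(e_j)-X(e_{j-1})\big]\,,\qquad d(e_j,e_{j-1})\leq3\cdot2^{-j}\,.
\end{equation}
As $e$ varies, at most $e^{2c(j+1)\ell}$ different terms occur at level $j$. Apply \eqref{tail} and \eqref{lip} to each of them with $t=(2c+1)(j+1)\ell$. Except with probability $2e^{-(j+1)\ell}$, all terms at level $j$ are then bounded by a constant times $2^{-j}(j+1)\,\varepsilon_C$. Summing over $j$ gives $\sup_e|X(e)|\leq c_2\varepsilon_C$, except with probability $4e^{-\ell}$. Finally $\sum_{C\geq n}4e^{-C\log C}\leq e^{-n}$ for large $n$. This proves (ii).

\section{Arbitrary final states}
\label{sec:arbitrary}

We now fix any $Q$ and look for an interaction that exposes it. Up to a constant, $\varepsilon_C$ is the largest of
\begin{equation}
\sqrt m\,\kappa_2\,,\qquad m\,\kappa_\infty\,,\qquad\sqrt{C\log C}\;\kappa_2\,,\qquad (C\log C)\,\kappa_\infty\,,
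\label{four}
\end{equation}
so it suffices to obtain each of these separately. Let $u$ be a unit eigenvector of $\widehat Q$ whose eigenvalue has modulus $\|\widehat Q\|_\infty$, and let $v$ be a unit eigenvector of $\rho$ with eigenvalue $\|\rho\|_\infty$.

\subsection{Varying the matter state}

The first two terms are the simplest. Let $W$ be a uniformly random Clifford unitary. The Clifford group reproduces the second moments of the Haar measure exactly \cite{DLT}, and each of its elements requires $O(n^2)$ gates \cite{AG}. Let $G'_W$ be the off-diagonal part of $G_W$ in a fixed basis. The spectrum of the diagonal part lies between the extreme eigenvalues of $G_W$, so $\|G'_W\|_\infty$ is at most the spread of $G_W$.

For $i\neq j$ we may replace $Q$ by $\widehat Q$ in \eqref{gram}, and \eqref{second} gives $\E|\bra iG_W\ket j|^2\geq\kappa_2^2$. Thus
\begin{equation}
\E\|G'_W\|_\infty^2\geq\frac1m\,\E\|G'_W\|_2^2\geq(m-1)\,\kappa_2^2\,.
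\end{equation}
Next consider the vector $\chi\in\cH_M$ with components $\chi_i=\bra{i,v}W^\dagger\ket u$, for which $\E\|\chi\|^2=m/D$. Since $\bar\chi_i\chi_j=\Tr[\,\ket u\bra u\,W\,\ket{i,v}\bra{j,v}\,W^\dagger]$, another use of \eqref{second} gives
\begin{equation}
\big|\,\E\bra\chi G'_W\ket\chi\,\big|=m(m-1)\,\frac{D\,\kappa_\infty}{D^2-1}\;\geq\;(m-1)\,\kappa_\infty\,\E\|\chi\|^2\,.
\end{equation}
Hence some Clifford interaction has spread at least $\max\{\sqrt{m-1}\,\kappa_2,\,(m-1)\kappa_\infty\}$.

\subsection{Varying the interaction}

For the other two terms we use only two matter states. Define the traceless operators
\begin{equation}
A=\pm\widehat Q\,,\qquad B=\big(\ket0\bra0-\ket1\bra1\big)\otimes\rho\,,
\end{equation}
with the sign chosen so that $u$ has positive eigenvalue. We have $\|A\|_2\|B\|_2=\sqrt2\,\kappa_2$ and $\|A\|_\infty\|B\|_\infty=\kappa_\infty$. The quantity $q(W)=D\,\Tr(AWBW^\dagger)$ is a difference of two diagonal elements of $G_W$, so $|q(W)|$ is at most the spread.

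The idea is to cut the Hilbert space into blocks and give each block the sign that makes its fluctuation add to the others. This is how small classical circuits are made to correlate with an arbitrary Boolean function or distribution \cite{ACR,DTT}, and the scaling $C\log C$ already appears in \cite{ACR}. In our case the signs will enter quadratically, and the term in $\kappa_\infty$ needs a separate argument.

Let $K=2^k$ be the largest power of two not exceeding $c_0\,C\log C$, where $c_0\leq1$ is a small absolute constant. Then $K\leq D$, and $K\geq C$ for large $n$. For $y\in\{0,1\}^k$, let $P_y$ project the first $k$ interior qubits onto $\ket y$. We take
\begin{equation}
W=U_2\,\Lambda_f\,U_1\,,\qquad \Lambda_f=\sum_yf_y\,P_y\,,\qquad f_y=\pm1\,.
\end{equation}
By Lupanov's theorem \cite{Lupanov}, every Boolean function of $k$ bits is computed by $O(K/k)$ gates of fan-in two. We can compute it reversibly in the workspace, apply a phase, and uncompute \cite{Bennett}. For small enough $c_0$, every $\Lambda_f$ therefore costs at most $C/2$ gates.

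With $A'=U_2^\dagger AU_2$ and $B'=U_1BU_1^\dagger$, we have
\begin{equation}
q(W)=\sum_{y,y'}J_{yy'}\,f_yf_{y'}\,,\qquad J_{yy'}=J_{y'y}=D\,\mathrm{Re}\Tr\big(A'P_yB'P_{y'}\big)\,.
\end{equation}
Split the labels into halves $I_0$ and $I_1$ according to their first bit. Reversing all signs in $I_1$ changes $q$ by four times the sum over $I_0\times I_1$. It follows that
\begin{equation}
\max_f|q(W)|\geq2\,\Gamma\,,\qquad\Gamma=\max_{f\in[-1,1]^K}\;\sum_{y\in I_0,\;y'\in I_1}J_{yy'}\,f_yf_{y'}\,,
\label{Gamma}
\end{equation}
where real values of $f_y$ may be allowed because a bilinear form is maximized at a vertex of the cube. We shall make two choices of $f$. We first study them for independent Haar random $U_1,U_2$, and then pass to short circuits.

\paragraph{The first choice.}
Set $f=1$ on $I_1$, and on $I_0$ let $f_y$ be the sign of $R_y=\sum_{y'\in I_1}J_{yy'}$. This gives $\Gamma\geq\sum_{y\in I_0}|R_y|$. Writing $P=\sum_{y'\in I_1}P_{y'}$, we have
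\begin{equation}
R_y=\tfrac D2\,\Tr(A'B_y)\,,\qquad B_y=P_yB'P+PB'P_y\,.
\end{equation}
The operator $B_y$ is the orthogonal projection of $B'$ onto a real space of traceless Hermitian operators of dimension $D^2/K$. If $\{E_a\}$ is an orthonormal basis of this space, then $\|B_y\|_2^2=\sum_a(\Tr E_aB')^2$. Applying \eqref{second} to each term, and then \eqref{tail} with Minkowski's inequality, we find
\begin{equation}
\E\|B_y\|_2^2\geq\frac{\|B\|_2^2}K\,,\qquad\big(\E\|B_y\|_2^4\big)^{1/2}\leq\frac{c\,\|B\|_2^2}K\,.
\end{equation}
Using \eqref{second} and \eqref{tail} once more for the average over $U_2$ gives
\begin{equation}
\E R_y^2\geq\frac{\kappa_2^2}{2K}\,,\qquad\E R_y^4\leq\frac{c\,\kappa_2^4}{K^2}\,,\qquad\E J_{yy'}^2\leq\frac{2\kappa_2^2}{K^2}\quad(y\neq y')\,.
\label{moments}
\end{equation}
The last bound is the same second moment calculation with $P_{y'}$ in place of $P$, for which the dimension is $2D^2/K^2$. By H\"older's inequality, $\E|R_y|\geq(\E R_y^2)^{3/2}(\E R_y^4)^{-1/2}$. Summing over the $K/2$ labels in $I_0$ yields
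\begin{equation}
\E\,\Gamma\geq c\,\sqrt K\,\kappa_2\,.
\label{first}
\end{equation}

\paragraph{The second choice.}
If $\kappa_2>\sqrt K\kappa_\infty$, then \eqref{first} already accounts for the last term in \eqref{four}. We therefore assume
\begin{equation}
\kappa_2\leq\sqrt K\,\kappa_\infty\,,
\label{regime}
\end{equation}
and use the signs to align the extreme eigenvectors of $A$ and $B$. Let $u'=U_2^\dagger\ket u$ and $w'=U_1\ket{0,v}$, which are independent random unit vectors, and put
\begin{equation}
\gamma_y=\sqrt{DK}\,\bra{u'}P_y\ket{w'}\,,\qquad g_y=\mathrm{Re}\,\gamma_y\,,\qquad f_y=\sin\theta g_y\,,\qquad\theta=\tfrac1{16}\,.
\end{equation}
Averaging over the stabilizer of $u$ gives
\begin{equation}
\E[A'\,|\,u']=\|A\|_\infty\,\frac{D\ket{u'}\bra{u'}-\id}{D-1}\,,
\end{equation}
and likewise for $B'$ given $w'$. For $y\neq y'$ the identity terms drop out of $J_{yy'}$, because $P_yP_{y'}=0$. Hence
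\begin{equation}
\E[J_{yy'}\,|\,u',w']=\frac{\kappa_\infty}K\,\Big(\frac D{D-1}\Big)^2\,\mathrm{Re}(\gamma_y\bar\gamma_{y'})\,.
\label{cond}
\end{equation}

A projector of rank $d$ has $\E\|Pu'\|^{2s}=(d)_s/(D)_s\leq s!\,(d/D)^s$, where $(d)_s$ is the rising factorial. Also $\E|u'_i|^2|u'_j|^2=1/(D(D+1))$ for $i\neq j$. These give
\begin{equation}
\E|\gamma_y|^{2s}\leq(s!)^2\,,\qquad\E|\gamma_y|^2|\gamma_{y'}|^2=\frac{D^2}{(D+1)^2}\geq\frac12\,.
\label{gammas}
\end{equation}
The joint law of the $\gamma_y$ is invariant under separate rotations of their phases. Thus $\E[\mathrm{Re}(\gamma_y\bar\gamma_{y'})\,g_yg_{y'}]=\frac14\E|\gamma_y|^2|\gamma_{y'}|^2\geq\frac18$. Using $|\sin x\sin x'-xx'|\leq|xx'|(x^2+x'^2)/6$ and $\E|\gamma_y|^6\leq36$ in \eqref{cond}, we obtain
\begin{equation}
\E[J_{yy'}f_yf_{y'}]\geq\frac{\kappa_\infty}K\Big(\frac{\theta^2}8-12\,\theta^4\Big)\geq\frac{\theta^2\kappa_\infty}{16K}\,.
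\label{signal}
\end{equation}

To carry this over to short circuits we need a polynomial version of it. Write $f_yf_{y'}=\frac12[\cos\theta(g_y-g_{y'})-\cos\theta(g_y+g_{y'})]$. Let $p$ be its Taylor polynomial in $g_y,g_{y'}$ containing all terms of degree below $s=2k$. Since $s$ is even, Taylor's theorem and \eqref{gammas} give
\begin{equation}
|f_yf_{y'}-p|\leq h\equiv\frac{(2\theta)^s}{2\,s!}\,\big(g_y^s+g_{y'}^s\big)\,,\qquad\E h^2\leq(2\theta)^{2s}=K^{-12}\,.
\label{taylor}
\end{equation}

\subsection{From Haar unitaries to circuits}

Let $\nu$ be the distribution of a circuit of $\tau$ Haar random $U(4)$ gates, each acting on a randomly chosen pair of neighbouring qubits on a line. Theorem 5 of Brand\~ao, Harrow and Horodecki \cite{BHH} implies that, for $j\leq t$,
\begin{equation}
\big\|\,\E_\nu\,U^{\otimes j}\otimes\bar U^{\otimes j}-\E_{\rm Haar}\,U^{\otimes j}\otimes\bar U^{\otimes j}\,\big\|_\infty\leq\exp\Big(-\frac{c\,\tau}{n\,t^{10}}\Big)\,.
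\label{bhh}
\end{equation}
Monomials with unequal degrees in $U$ and $\bar U$ have zero mean in both ensembles, by invariance under a global phase. So \eqref{bhh} controls every monomial of degree at most $t$ in each of $U$ and $\bar U$.

Our estimates are homogeneous in $A$ and in $B$. We may thus scale both to unit operator norm, so that $\kappa_\infty=1\leq\kappa_2$. Consider the five quantities
\begin{equation}
R_y^2\,,\qquad R_y^4\,,\qquad J_{yy'}^2\,,\qquad h^2\,,\qquad J_{yy'}\,p\,.
\end{equation}
Each is a polynomial of degree at most $t=4k$ in each of $U_1,\bar U_1,U_2,\bar U_2$, and the absolute values of its coefficients sum to at most $D^{ct}$. Draw $U_1,U_2$ independently from $\nu$, with $\tau$ a sufficiently large constant times $n^2t^{11}$. By \eqref{bhh}, all five means are then within $D^{-20}$ of their Haar values. Since $n^2\leq C^{2/3}$ and $k\leq2\log C$, we have $\tau\leq C/4$ for large $n$. Consequently $U_2\Lambda_fU_1\in\cW_C$ for every choice of signs.

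The moment bounds in \eqref{moments} and \eqref{taylor} now hold for $\nu$ with the loss of at most a factor of two, and so \eqref{first} holds for $\nu$. In the regime \eqref{regime}, the Cauchy-Schwarz inequality gives, in either ensemble,
\begin{equation}
\big|\,\E\,J_{yy'}(f_yf_{y'}-p)\,\big|\leq\big(\E J_{yy'}^2\;\E h^2\big)^{1/2}\leq3\,\kappa_2K^{-7}\leq3K^{-6}\,.
\end{equation}
Comparing with \eqref{signal}, we conclude that for large $n$
\begin{equation}
\E_\nu[J_{yy'}f_yf_{y'}]\geq\frac{\theta^2}{16K}-6K^{-6}-D^{-20}\geq\frac cK\,.
\end{equation}
Summing over the $K^2/4$ pairs in \eqref{Gamma} and restoring the scale gives $\E_\nu\Gamma\geq cK\kappa_\infty$. Some $W\in\cW_C$ therefore has spread at least $c\max\{\sqrt K\kappa_2,K\kappa_\infty\}$. As $K\asymp C\log C$, we have obtained all four terms in \eqref{four}, and (i) is proved.

Workspace was used only for $\Lambda_f$. Any diagonal unitary on $k$ qubits can be built from $O(2^k)$ gates without workspace \cite{BM}. Taking $K\asymp C$, the same proof gives (i) for workspace-free circuits with $\ell$ replaced by $m+C$.

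\section{Stochastic averaging, thermofield states and codes}
\label{sec:consequences}

Let us now return to the questions raised by \cite{RR}, keeping $C$ in the range of (i). The first consequence is that $\Delta_C$ vanishes only for $Q=\id/D$. The final state contour is exactly that of a unitary theory only when there is no post-selection at all.

To see what averaging can achieve short of this, take $\rho=\id/\cN$ and entangle the matter maximally with a reference system. The final state of the reference and the radiation is $(W^\dagger QW)^T$. Its second R\'enyi entropy $S_2=-\ln\Tr Q^2$ vanishes for a pure final state and measures the mixedness introduced by averaging. We have $\kappa_\infty\leq\kappa_2/\sqrt\cN$, so for $\ell\leq\cN$ the first term of \eqref{law} dominates and
\begin{equation}
\inf_V\Delta_C\;\asymp\;\sqrt{\frac{\ell}{\cN}\,\Big(e^{-S_2}-\frac1D\Big)}\,.
\label{purity}
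\end{equation}
For pure final states this is $\sqrt{(m+C\log C)/\cN}$. The scale $\sqrt{m/\cN}$ of \cite{LP} thus cannot be beaten uniformly in the interaction by any tuning, and the complexity term takes over once $C\log C>m$. Until $S_2$ approaches its maximal value, each halving of the defect costs two bits of entropy.

One might accept mixed radiation and ask only that the information be recoverable. Suppose that, for $W=\id$, a decoding channel ${\cal D}$ on the radiation restores the maximally entangled state $\Phi$ with the reference with fidelity $\cF\geq m^{-2}$. Then $\cF=\Tr(Q^T\Pi)$, where $\Pi=({\rm id}\otimes{\cal D}^\dagger)(\Phi)$ satisfies $0\leq\Pi\leq\id$ and $\Tr\Pi=\cN/m$. The Cauchy-Schwarz inequality gives $\cF-m^{-2}\leq\|\widehat Q\|_2\sqrt{\cN/m}$, and hence every such ensemble obeys
\begin{equation}
\Delta_C\geq c\,\min\Big\{1,\;\Big(\cF-\frac1{m^2}\Big)\frac{\sqrt{m\ell}}{\cN}\Big\}\,.
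\label{fidelity}
\end{equation}
In the setting of \cite{HM,RR}, where $m=\cN$, this says $\Delta_C\geq c\,(\cF-m^{-2})$. There, no ensemble that returns the information with a fixed nonzero fidelity can have a small defect.

For $m\ll\cN$ the bound \eqref{fidelity} is attained, by the standard decoupling argument \cite{HP}. Fix $\eta>0$ and let $Q$ be a normalized random projector of rank $r=\lfloor\eta\cN/m\rfloor\geq1$. Purify $Q^T$ with a system of dimension $r$. The joint state of this system and the reference has the same purity as $\Tr_MQ$, whose mean is at most $1/\cN+1/(mr)$ by \eqref{second}. Its mean distance from the maximally mixed state in trace norm is thus at most $\sqrt{mr/\cN}$, and Uhlmann's theorem gives $\E\cF\geq1-\sqrt\eta$. By Markov's inequality and (ii), some such $Q$ has
\begin{equation}
\cF\geq1-2\sqrt\eta\,,\qquad\Delta_C\leq\frac{c\,\sqrt{m\ell/\eta}}{\cN}\,.
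\end{equation}
Averaging therefore does help for small $m$ and $C$. With $\cN=e^{S_{BH}}$, it improves the defect from roughly $e^{-S_{BH}/2}$ to roughly $e^{-S_{BH}}$, and no further. By \eqref{purity}, the full gain requires $S_2\geq\ln(\cN/m)-O(1)$.

Next consider a thermofield end-cap, $\rho=e^{-\beta H}/Z(\beta)$, with the ground state energy set to zero. For pure final states \eqref{law} reads
\begin{equation}
\inf_V\Delta_C\;\asymp\;\min\Big\{1,\;\frac{\sqrt{\ell\,Z(2\beta)}+\ell}{Z(\beta)}\Big\}\,.
\end{equation}
Since $Z(2\beta)\leq Z(\beta)$, the optimal defect becomes of order one at $\ell\asymp Z(\beta)$. This is the exponential of $S-\beta\langle H\rangle$, which is smaller than the exponential of the thermal entropy $S$. One can tune the final state to compensate exactly for the thermal weights at one value of $W$ \cite{LP}, but this does not postpone the breakdown.

Finally, the theorem applies to black holes that have only partly evaporated. Following \cite{AEHPV}, let ${\cal V}$ be a nonzero linear map from the $n$ interior qubits to a fundamental Hilbert space of dimension $d_{BH}\leq D/2$. Take $Q\propto{\cal V}^\dagger{\cal V}$, $m=2$ and $\rho=\ket{0\cdots0}\bra{0\cdots0}$. The rank of $Q$ is at most $d_{BH}$, so $\kappa_2^2\geq1/(2d_{BH})$. However ${\cal V}$ is chosen and normalized, there is then a state $\phi$ prepared by at most $C+1$ gates with
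\begin{equation}
\big|\,\|{\cal V}\phi\|^2-1\,\big|\geq c\,\min\Big\{1,\;\sqrt{\frac{C\log C}{d_{BH}}}\Big\}\,.
\end{equation}
A rescaled random projection has $\kappa_2\leq d_{BH}^{-1/2}$ and $\kappa_\infty\leq d_{BH}^{-1}$, so by (ii) it attains this order for $C\log C\leq d_{BH}$. Random codes are thus optimal, and their protection by complexity lasts until $C\asymp d_{BH}/\log d_{BH}$.

\section{Summary}
\label{sec:summary}

The correspondence between final state channels and unitary SK contours holds with the optimal accuracy \eqref{law}. A generic final state achieves this accuracy, no tuning improves it by more than a constant, and stochastic averaging improves it only by leaving the radiation mixed.

These statements concern a finite qubit model with a final state that does not depend on the interaction. Prescriptions in which the post-selection adapts to the operations performed, such as those of \cite{DH,Almheiri}, are not covered. We have not derived $Q$ from a boundary Hamiltonian, nor shown that the isometries in \eqref{match} arise from local boundary dynamics. The circuit in (i) depends on $Q$, and we do not claim that an infaller could find it efficiently.

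It would be interesting to know how \eqref{law} changes when the interactions must respect conservation laws and the causal structure of the interior. Such restrictions can only lower the defect. Our lower bound shows that, at the complexities considered here and for a fixed final state of given spectrum, any parametric improvement has to come from restrictions of this kind on the dynamics.

\end{document}
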